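\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\title{Saito's dominating values and the higher Durfee--Saito inequalities for weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

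\begin{document}
\maketitle
\begin{abstract}
In 1983 K.~Saito asked for which $r$ the proportion of spectral numbers at
most $r$ of an isolated singularity in $n$ variables is smaller than the volume
of $\{u\in[0,1]^n:\sum u_i\le r\}$. The value $r=1$ is Durfee's inequality.
We solve this problem for weighted homogeneous singularities whose number of
variables or whose multiplicity exceeds an absolute constant. The inequality
holds for all $0<r\le(n-1)/2$, and every $r$ between $(n-1)/2$ and $n/2$ has
homogeneous counterexamples. For these singularities we obtain both higher
Durfee--Saito conjectures of Eriksson and Freixas i Montplet, at every Hodge
level. For large multiplicity we also extend Yau's sharp inequality, with its
characterization of homogeneous polynomials, from the geometric genus to all
these levels. The proof rests on a Berry--Esseen inequality for the spectrum
that is uniform in the weights and in the dimension.
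\end{abstract}

\section{Introduction}\label{sec:intro}

For a weighted homogeneous singularity, the geometric genus counts the positive
integer points of a right simplex, and the Milnor number is a product formed
from its intercepts. An upper bound for the count is therefore an inequality
between two invariants of the singularity. This is the origin of the estimate of
Yau and Zhang \cite{YauZhang} and of Yau's number-theoretic conjecture, recently
proved by Liu, Yau, and Zuo \cite{LiuYauZuo}.

The geometric genus is only the first Hodge number of the Milnor fiber.
The other Hodge numbers are alternating sums of simplex counts, and bounds for
single simplices do not control them. We prove bounds for them up to the middle
of the Hodge filtration.

\paragraph*{The conjecture and the main result.}
Let $f\colon(\C^n,0)\to(\C,0)$ have an isolated critical point, with multiplicity
$\nu$, Milnor number $\mu$, and spectral numbers
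$\alpha_1,\ldots,\alpha_\mu\in(0,n)$. The spectrum is symmetric about $n/2$. Put
\[
 N_f(r)=\#\{j:\alpha_j\le r\},\qquad
 F_n(r)=\operatorname{Vol}\Bigl\{u\in[0,1]^n:\sum_i u_i\le r\Bigr\}.
\]
K.~Saito \cite[(2.5)--(2.8)]{Saito83} proposed comparing these two functions.
A number $r\in(0,n/2)$ is a \emph{dominating value} if
\begin{equation}\label{eq:dom}
 N_f(r)<\mu F_n(r)
\end{equation}
for all $f$; see also \cite{AlmironSchulze}. Since $N_f(1)=p_g$, the case $r=1$
is the inequality $n!\,p_g<\mu$, which goes back to Durfee \cite{Durfee} for
$n=3$. The \emph{higher Durfee--Saito conjecture} of Eriksson and
Freixas i Montplet \cite[Conjecture~B]{EF} asserts that every integer
$1\le r\le(n-1)/2$ is dominating.

We determine the dominating values for weighted homogeneous singularities of
large dimension or large multiplicity.

\begin{maintheorem}
There is an absolute constant $C_0$ with the following property.
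Let $f$ be a weighted homogeneous polynomial in $n\ge3$ variables with an
isolated critical point of multiplicity $\nu$. If $n\ge C_0$ or $\nu\ge C_0$, then
\begin{equation}\label{eq:main}
 N_f(r)<\mu F_n(r)\qquad\text{for all real }\ 0<r\le\frac{n-1}2 .
\end{equation}
This range is sharp. If $n\ge3$ and $(n-1)/2<r<n/2$, then $N_f(r)>\mu F_n(r)$
for $f=x_1^d+\cdots+x_n^d$ and infinitely many $d$.
\end{maintheorem}

When $n\ge C_0$ there is no condition on the weights. The theorem also applies
to semi-weighted homogeneous germs, since the spectrum is constant in
$\mu$-constant families \cite{Varchenko}. Its second assertion shows that no
$r>(n-1)/2$ is dominating for arbitrary singularities either. We do not prove
the conjecture for arbitrary isolated singularities, or for all weighted
homogeneous ones with both $n$ and $\nu$ below $C_0$. We have not computed $C_0$.

The value $r=1$ was settled for weighted homogeneous singularities by Yau and
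Zhang \cite{YauZhang}. Liu, Yau, and Zhang \cite{LiuYauZhang} prove Yau's sharper
form of it for all isolated singularities with $n\ge4$, and describe the other
recent work on $r=1$. Eriksson and Freixas i Montplet \cite{EF} prove that the
spectrum of a weighted homogeneous singularity is dominated in convex order by
the distribution $F_n$. They point out that this does not imply their
conjectures at the higher levels, because the test functions are not convex.

\paragraph*{Hodge-theoretic applications.}
Let $s_k=\dim\operatorname{Gr}_F^kH^{n-1}$ be the Hodge numbers of the Milnor
fiber. Let $\Upsilon(n,p)$ count the permutations of $n$ letters with at most
$p$ descents.

\begin{corollary}\label{cor:hodge}
Let $f$ satisfy the hypotheses of the main theorem. Then
\begin{align}
 s_{n-1}+s_{n-2}+\cdots+s_{n-1-p}&<\frac{\Upsilon(n,p)}{n!}\,\mu
 &&\Bigl(0\le p<\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigr),\label{eq:B}\\
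 \sum_{j=1}^\mu\min\{1,(p+1-\alpha_j)_+\}&<\frac{\Upsilon(n+1,p)}{(n+1)!}\,\mu
 &&\Bigl(0\le p<\frac{n-1}2\Bigr).\label{eq:Btilde}
\end{align}
\end{corollary}

These are Conjectures B and $\widetilde{\mathrm B}$ of \cite{EF}, for all the
values of $p$ in their statements. By \cite{EF}, the difference of the two sides
of \eqref{eq:Btilde} is, up to the sign $(-1)^{n-1-p}$, the contribution of the
singularity to the logarithmic divergence of the analytic torsion of $p$-forms.
The corollary thus determines the sign of this contribution.

For Brieskorn--Pham polynomials the main theorem extends the Yau--Zhang estimate
from a corner of a box to almost half of the box.

\begin{corollary}\label{cor:box}
Let $n\ge3$, and let $a_1,\ldots,a_n\ge2$ be integers with
$\max\{n,\min_i a_i\}\ge C_0$. For $0<r\le(n-1)/2$,
\[
 \#\Bigl\{m\in\Z^n:0<m_i<a_i,\ \sum_i\frac{m_i}{a_i}\le r\Bigr\}
 <F_n(r)\prod_{i=1}^n(a_i-1).
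\]
\end{corollary}

Yau's inequality $\mu-(\nu-1)^n\ge n!\bigl(p_g-\binom\nu n\bigr)$ says that
homogeneous polynomials minimize the defect in Durfee's inequality at fixed
multiplicity. We prove the analogue at every level when $\nu$ is large.
For an integer $r$, the value of $N_f(r)$ for a homogeneous $f$ of degree $\nu$ is
\[
 N_\nu(r)=\sum_{j=0}^{r}(-1)^j\binom nj\binom{(r-j)\nu+j}{n}.
\]

\begin{theorem}\label{thm:yau}
For each $n\ge3$ there is $\nu_0(n)$ with the following property. If $f$ is a
weighted homogeneous polynomial in $n$ variables with an isolated critical point
of multiplicity $\nu\ge\nu_0(n)$, then
\[
 N_f(r)-N_\nu(r)\le F_n(r)\bigl(\mu-(\nu-1)^n\bigr)
\]
for every integer $1\le r\le(n-1)/2$. For each such $r$, equality holds if and
only if $f$ is homogeneous.
\end{theorem}

\paragraph*{Idea of the proof and organization.}
Let $w$ be the mean of the weights and put $s=n/2-r$. The spectrum is narrower
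than the continuous distribution by the factor $\sqrt{1-2w}$. This moves the
threshold in our favor by about $sw$. The discreteness of the spectrum can move
it against us by about $w/2$. At $s=1/2$ the two effects cancel to first order,
so we need the exact constant in the discretization error.

The characteristic function of the spectrum is a quotient of products of sines.
We show that the sorted factors of the numerator are bounded term by term by
those of the denominator. This controls the quotient at all frequencies.
Beurling's majorant then gives the required constant. Limit theorems for such
quotients appear in \cite{BilleySwanson,RednossThale}; our argument needs, in
addition, an error that vanishes to second order for small equal weights.

Section~\ref{sec:applications} derives the two corollaries.
Section~\ref{sec:factors} compares the factors. Sections~\ref{sec:central}
and~\ref{sec:tails} treat large dimension, and Section~\ref{sec:large} treats
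large multiplicity and proves Theorem~\ref{thm:yau}. Section~\ref{sec:closure}
completes the main theorem. Three supporting estimates are in the appendices.

\section{Hodge numbers and lattice points}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:hodge}]
The left side of \eqref{eq:B} is $N_f(p+1)$, and $\Upsilon(n,p)=n!F_n(p+1)$.
Thus \eqref{eq:B} is \eqref{eq:main} at $r=p+1$.

For \eqref{eq:Btilde} we use the suspension argument of \cite{EF}. Choose an
integer $k\ge\nu$ with all $k\alpha_j\in\Z$. The polynomial $f+x_{n+1}^{k+1}$ is
weighted homogeneous of multiplicity $\nu$. Its $k\mu$ spectral numbers are
$\alpha_j+i/(k+1)$ for $1\le i\le k$. For fixed $j$, exactly
$k\min\{1,(p+1-\alpha_j)_+\}$ of them are at most $p+1$. Since $p+1\le n/2$,
the main theorem in $n+1$ variables applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
The polynomial $\sum x_i^{a_i}$ has multiplicity $\min_i a_i$. Its spectral
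numbers are the sums $\sum m_i/a_i$ with $0<m_i<a_i$.
\end{proof}

\section{The product formula and comparison of factors}\label{sec:factors}

From now on $f$ is weighted homogeneous of degree one, with an isolated critical
point. By \cite{Saito71} we may assume that its weights satisfy
$0<w_1\le\cdots\le w_n\le1/2$, and that $f$ is a sum of squares plus a weighted
homogeneous polynomial of multiplicity at least three in the remaining
variables. Put
\[
 e_i=1-w_i,\qquad A=\sum_iw_i,\qquad w=A/n .
\]
If $\{x^a\}$ is a monomial basis of the Jacobian algebra, the spectral numbers
are $\alpha(a)=\sum_i(a_i+1)w_i$ \cite{Steenbrink}. Hence
\begin{equation}\label{eq:spectrum}
 \sum_{j=1}^\mu \tau^{\alpha_j}=\prod_{i=1}^n\frac{\tau^{w_i}-\tau}{1-\tau^{w_i}},
 \qquad \mu=\prod_{i=1}^n\frac{e_i}{w_i}.
\end{equation}

Let $X$ take the values $\alpha_j-n/2$, each with probability $1/\mu$. Let
$V_1,\ldots,V_n$ be uniform on $[-1/2,1/2]$, with $X,V_1,\ldots,V_n$ independent. Put
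\[
 S=\sum_iV_i,\qquad Y=\sum_ie_iV_i,
\]
and let $\rho$ be the density of $S$. It is even, log-concave, and Lipschitz.
By symmetry, \eqref{eq:dom} at $r=n/2-s$ is the inequality
\begin{equation}\label{eq:goal}
 \Pb(X\ge s)<\Pb(S\ge s).
\end{equation}
Write $M_Z(z)=\E e^{zZ}$ and $\sigma(z)=\sinh(z/2)/(z/2)$. Then $M_S=\sigma^n$,
and \eqref{eq:spectrum} becomes
\begin{equation}\label{eq:product}
 M_X(z)\prod_i\sigma(w_iz)=\prod_i\sigma(e_iz).
\end{equation}
Thus $X+\sum_iw_iV_i$ has the same distribution as $Y$. We write
$\varphi(t)=M_X(it)$. The letters $c,C$ denote positive absolute constants that
may change from line to line.

\subsection{Restrictions on the weights}

The next lemma is a standard necessary condition for an isolated singularity;
see \cite{HertlingKurbel}.

\begin{lemma}\label{lem:support}
Let $I\subseteq\{1,\ldots,n\}$. At least $|I|$ of the numbers $e_k$ are sums of
$\nu-1$ or more weights $w_i$ with $i\in I$, repetitions being allowed.
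\end{lemma}

\begin{proof}
The partial derivatives of $f$ have an isolated common zero on the coordinate
subspace $\C^I$. Hence at least $|I|$ of them do not vanish identically there.
If $\partial_kf$ is one of these, it contains a monomial in the variables of
$I$. That monomial has weighted degree $e_k$ and ordinary degree at least $\nu-1$.
\end{proof}

\begin{lemma}\label{lem:weights}
We have $1/\nu\le w_n\le1/(\nu-1)$. If $\nu\ge3$, then
\[
 w\le\frac13,\qquad \sum_i\frac1{e_i}\le\frac{3n}2 .
\]
\end{lemma}

\begin{proof}
The lower bound for $w_n$ comes from a monomial of $f$ of degree $\nu$. The upper
bound is Lemma~\ref{lem:support} with $I=\{n\}$. For $\nu\ge3$, apply that lemma
to the $j$ largest weights. It gives $w_j+2w_{n+1-j}\le1$, and summation gives
$w\le1/3$. Let $a\le b$ be the two weights $w_j,w_{n+1-j}$. If $b\le1/3$, then
$(1-a)^{-1}+(1-b)^{-1}\le3$. Otherwise this sum is at most
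$(2b)^{-1}+(1-b)^{-1}$. The last function is convex and equals $3$ at $b=1/3$ and
at $b=1/2$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{The sorted factors}

For $z=\theta+it$ with $\theta\ge0$, put
\[
 \Theta=1+\theta,\qquad
 \psi_a=\frac{|\sigma(az)|}{\sigma(a\theta)},\qquad
 \psi_X=\frac{|M_X(z)|}{M_X(\theta)} .
\]
Thus $\psi_a$ is the modulus of the characteristic function of the probability
density proportional to $e^{\theta x}$ on an interval of length $a$. The
position of the interval does not matter.

\begin{proposition}\label{prop:sorted}
Let $a_1\le\cdots\le a_n$ be the numbers $\psi_{w_i}$ in increasing order, and
$b_1\le\cdots\le b_n$ the numbers $\psi_{e_i}$. Then $b_j\le a_j$ for every $j$.
Consequently, when $a_1>0$,
\begin{equation}\label{eq:sorted}
 \psi_X=\prod_{j=1}^n\frac{b_j}{a_j},\qquad
 \psi_{w_1}\psi_X\le b_n\prod_{j=1}^{n-1}\frac{b_j}{a_j},
\end{equation}
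and each quotient is at most one.
\end{proposition}

\begin{proof}
Let $I$ consist of the $j$ indices giving $a_1,\ldots,a_j$. Suppose that $e_k$ is
a sum of weights with indices in $I$. Cut an interval of length $e_k$ into pieces
of these lengths. The density proportional to $e^{\theta x}$ on the interval is a
convex combination of the corresponding densities on the pieces. Hence
$\psi_{e_k}\le a_j$. By Lemma~\ref{lem:support} this happens for at least $j$
values of $k$. The formulas follow from \eqref{eq:product} and $\psi_{w_1}\le a_n$.
\end{proof}

For $\theta=0$ and $t>0$ it is convenient to multiply both lists by $t/2$. Let
$u_1\le\cdots\le u_n$ be the numbers $|\sin(w_it/2)|/w_i$, and
$v_1\le\cdots\le v_n$ the numbers $|\sin(e_it/2)|/e_i$. For almost every $t$,
\begin{equation}\label{eq:uv}
 |\varphi(t)|=\prod_j\frac{v_j}{u_j},\qquad v_j\le\min\{u_j,2\}.
\end{equation}
We also use the elementary inequalities
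\begin{equation}\label{eq:sine}
 \frac{|\sin(at/2)|}{a}\ge\frac t2\Bigl(1-\frac{at}{2\pi}\Bigr)_+,\qquad
 \frac{|\sin(at/2)|}{a}\ge\frac1\pi\dist\Bigl(t,\frac{2\pi}a\Z\Bigr).
\end{equation}

\begin{lemma}\label{lem:one}
The following estimates hold for all $\theta\ge0$ and $t\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1/2\le a\le1$, then $\psi_a\le\exp\bigl(-ct^2/(\Theta^2+t^2)\bigr)$
and $\psi_a\le4\Theta/|t|$.
\item If $a>0$, then $\psi_a\ge1-a^2t^2/8$.
\item There is an absolute $c_0>0$ such that, for $|t|\ge\Theta$ and complex
$\zeta,\zeta'$ of modulus at most $c_0$,
\[
 \Bigl|\frac{\sigma(z+\zeta)}{\sigma(\zeta')}\Bigr|
 \le\sigma(\theta)\min\Bigl\{1-c,\frac{C\Theta}{|t|}\Bigr\}.
\]
\end{enumerate}
\end{lemma}

The proof is a direct calculation; see Appendix~\ref{app:one}.

\section{The central range}\label{sec:central}

In this section $\nu\ge3$ and $n\ge8$. Put
\[
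 q=\sqrt{1-2w}\in[1/\sqrt3,1).
\]
The variable $qS$ has the same variance as $X$. Let $\rho_q$ be its density and
$\varphi_q(t)=\sigma(iqt)^n$ its characteristic function.

\subsection{Choice of the bandwidth}

Weights far above the mean need separate accounting. Define
\[
 \eta=\min\Bigl\{\frac w2,\ \frac1n\sum_i(w_i-8w)_+\Bigr\},\qquad
 \omega=w-\eta,\qquad \eps=\eta+w^2 .
\]
Since $\sum_i(w_i-8w)_+\le2n\eta$ and $w_i^2\le128w^2+(w_i-8w)_+$, we have
\begin{equation}\label{eq:squares}
 \sum_iw_i^2\le Cn\eps,\qquad \frac1n\sum_i\min\{w_i,8w\}\le\omega .
\end{equation}
Let $h$ be the smaller root of
\[
 h=\omega+0.49h^2 .
\]
The constant is chosen so that $3/(2\pi)<0.49<1/2$. The number $g=1-q$ satisfies
$g=w+g^2/2$, so it lies between the two roots. Thus $w/2\le h\le g\le2w$. Also
$g-h=\eta+0.01g^2+0.49(g^2-h^2)$, which gives
\begin{equation}\label{eq:slack}
 h\le1-q-\frac{\eps}{100}.
\end{equation}
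Set
\[
 T=\frac{2\pi}h,\qquad T_1=\max\Bigl\{2\pi,\frac\pi{4w}\Bigr\}.
\]
Then $T_1\le\pi/w\le T\le4\pi/w$.

\begin{lemma}\label{lem:low}
We have $\displaystyle\int_0^{T_1}|\varphi(t)-\varphi_q(t)|\,\frac{dt}t\le\frac{C\eps}n$.
\end{lemma}

This follows from the agreement of the two functions to first order in the
weights; see Appendix~\ref{app:low}. The next lemma treats the frequencies at
which denominators can vanish.

\begin{lemma}\label{lem:high}
We have $\displaystyle\int_{T_1}^T(T-t)|\varphi(t)|\,dt\le\frac Cn$.
\end{lemma}

\begin{proof}
Let $T_1\le t\le T$ and $y=t/(2\pi)$. Then $y\ge1$ and $8wy\ge1$. By
\eqref{eq:sine} and \eqref{eq:squares},
\[
 \frac1n\sum_ju_j\ge\frac{\pi y}n\sum_i\bigl(1-y\min\{w_i,8w\}\bigr)
 \ge\pi y(1-\omega y).
\]
The definition of $h$ gives
\[
 y(1-\omega y)-0.49=\omega(y-y_0)(h^{-1}-y),\qquad y_0=\frac{0.49}{1-0.49h}.
\]
Here $y_0<2/3$, since $h\le1-1/\sqrt3$. Hence $\omega(y-y_0)\ge\omega y/3\ge1/48$.
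On the other hand, $\sum_jv_j\le3n/2$ by Lemma~\ref{lem:weights}. Put
$d_j=(u_j-v_j)/2\ge0$. As $0.49\pi>3/2$, we obtain
\begin{equation}\label{eq:dsum}
 \sum_jd_j\ge cn(1+T-t).
\end{equation}

By \eqref{eq:uv}, $|\varphi(t)|\le\prod_j(1+d_j)^{-1}$ and
$1+d_j\ge\max\{1,u_j/2\}$. Let $m(t)$ be the $\lceil n/2\rceil$th largest $u_j$.
The $\lfloor n/4\rfloor$ largest $d_j$ carry at least one eighth of the sum
\eqref{eq:dsum}. Each of the next two satisfies $1+d_j\ge\max\{1,m(t)/2\}$.
Therefore
\[
 |\varphi(t)|\le\frac{C}{n(1+T-t)\max\{1,m(t)\}^2}.
\]

If $m(t)\le\lambda$, then $|\sin(w_it/2)|/w_i\le\lambda$ for more than $n/2$
indices. Fewer than $n/4$ weights exceed $4w$, so more than $n/4$ of these
indices have $w_i\le4w$. For any index with $w_i\le4w$ we have $w_iT\le16\pi$.
By \eqref{eq:sine}, the inequality $|\sin(w_it/2)|/w_i\le\lambda$ then holds on a
subset of $[0,T]$ of measure at most $C\lambda$. Averaging over these indices
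shows that $\{t\in[0,T]:m(t)\le\lambda\}$ has measure at most $C\lambda$.
Summing over dyadic $\lambda$ gives $\int_0^T\max\{1,m(t)\}^{-2}dt\le C$, and the
lemma follows.
\end{proof}

\subsection{A Berry--Esseen inequality}

We recall Beurling's majorant \cite[Lemma~5 and Theorem~6]{Vaaler}. For
$0<u<1$ put $J(u)=\pi u(1-u)\cot\pi u+u$. For every real $x$ and every $T>0$,
\begin{equation}\label{eq:beurling}
 \mathbf 1_{[0,\infty)}(x)\le\frac12
 +\frac1\pi\int_0^TJ\Bigl(\frac tT\Bigr)\frac{\sin tx}{t}\,dt
 +\frac1T\int_0^T\Bigl(1-\frac tT\Bigr)\cos tx\,dt .
\end{equation}
The formula for $J$ gives $|J(u)|\le C(1-u)$ and $|1-J(u)|\le Cu^2$.

\begin{theorem}\label{thm:BE}
Let $\nu\ge3$ and $n\ge8$. For every real $s$,
\[
 \Pb(X\ge s)\le\Pb(qS\ge s)+\frac h2\rho_q(s)+\frac{C\eps}n .
\]
\end{theorem}

\begin{proof}
Put $x=X-s$ in \eqref{eq:beurling} and take expectations. Since $X$ is symmetric,
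\[
 \Pb(X\ge s)\le\frac12
 -\frac1\pi\int_0^TJ\Bigl(\frac tT\Bigr)\varphi(t)\frac{\sin ts}t\,dt
 +\frac1T\int_0^T\Bigl(1-\frac tT\Bigr)\varphi(t)\cos ts\,dt .
\]
Replacing $\varphi$ by $\varphi_q$ changes the right side by at most
\[
 C\int_0^T\Bigl(1-\frac tT\Bigr)|\varphi-\varphi_q|\,\frac{dt}t .
\]
The part over $[0,T_1]$ is at most $C\eps/n$ by Lemma~\ref{lem:low}. On $[T_1,T]$
the weight $(1-t/T)/t$ is at most $Cw^2(T-t)$ and at most $Cw^2t$.
Lemma~\ref{lem:one}(i) gives $\int_0^\infty t|\varphi_q|\,dt\le C/n$. Together with
Lemma~\ref{lem:high}, this bounds the part over $[T_1,T]$ by $Cw^2/n$.

Next replace $J(t/T)$ and $1-t/T$ by $1$, and extend both integrals to infinity.
The error is at most $CT^{-2}\int_0^\infty t|\varphi_q|\,dt\le Cw^2/n$. By Fourier
inversion, the resulting expression is $\Pb(qS\ge s)+(\pi/T)\rho_q(s)$.
\end{proof}

\begin{corollary}\label{cor:central}
For every $L>0$ there is $n_L$ such that \eqref{eq:goal} holds whenever
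$\nu\ge3$, $n\ge n_L$, and $1/2\le s\le L\sqrt n$.
\end{corollary}

\begin{proof}
The density $\rho_q$ is nonincreasing on $[0,\infty)$. Hence
\[
 \Pb(S\ge s)-\Pb(qS\ge s)=\Pb(qs\le qS<s)\ge(1-q)s\,\rho_q(s).
\]
For $s\ge1/2$, Theorem~\ref{thm:BE} and \eqref{eq:slack} give
\[
 \Pb(S\ge s)-\Pb(X\ge s)\ge\eps\Bigl(\frac{\rho_q(s)}{200}-\frac Cn\Bigr).
\]
By the local central limit theorem,
$\rho_q(s)\ge\rho(L\sqrt{3n})\ge c_Ln^{-1/2}$ for large $n$, with $c_L>0$.
The right side is then positive.
\end{proof}

\section{The tails}\label{sec:tails}

Far from the center the probabilities are exponentially small, so we need
relative estimates. Here the gain from the narrowing of the spectrum exceeds the
discretization error by a large factor.

\begin{proposition}\label{prop:tails}
There is an absolute constant $L$ such that \eqref{eq:goal} holds whenever
$L\sqrt n\le s<n/2$.
\end{proposition}

\begin{proof}
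We choose $L$ at the end; the constants $c,C$ do not depend on it. The hypothesis
forces $n>4L^2$.

\emph{Step 1: the tilt.}
Let $\ell=\log\sigma$. On the positive axis,
\[
 \ell'(\theta)=\frac12\coth\frac\theta2-\frac1\theta\asymp\frac\theta\Theta,\qquad
 \ell'(\theta)\le\frac\theta{12},\qquad \ell''(\theta)\asymp\Theta^{-2}.
\]
Choose $\theta>0$ with $n\ell'(\theta)=s$, and put
\[
 \kappa=\frac{\theta^2}\Theta,\qquad \beta=\frac\Theta{\sqrt n}.
\]
Since $\theta\ge12L/\sqrt n$ and $\sqrt n>2L$, we have
\begin{equation}\label{eq:thetabeta}
 \theta/\beta\ge L .
\end{equation}
Weight the distributions of $S$ and $Y$ by $e^{\theta x}$ and normalize them.
The resulting densities are log-concave, with variances comparable to
$\beta^{-2}$. The first has mean $s$. A log-concave density of variance one is at
most $1$, and is at least $c$ within distance $1/9$ of its mean
\cite[Lemma~5.5 and Theorem~5.14]{LovaszVempala}. For large $L$, the weighted
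density $p$ of $S$ therefore satisfies $p\ge c\beta$ on $[s,s+1/\theta]$, and
\begin{equation}\label{eq:twotails}
 \Pb(S\ge s)\ge c\frac\beta\theta M_S(\theta)e^{-\theta s},\qquad
 \Pb(Y\ge s)\le C\frac\beta\theta M_Y(\theta)e^{-\theta s}.
\end{equation}

\emph{Step 2: large weights.}
By convexity,
\begin{equation}\label{eq:gain}
 \sum_i\bigl(\ell(\theta)-\ell(e_i\theta)\bigr)\ge A\theta\ell'(\theta/2)\ge cA\kappa .
\end{equation}
Since $Y$ is distributed as $X$ plus an independent symmetric variable,
$\Pb(X\ge s)\le2\Pb(Y\ge s)$. Thus \eqref{eq:twotails} gives
$\Pb(X\ge s)\le Ce^{-cA\kappa}\Pb(S\ge s)$. This proves \eqref{eq:goal} if
$A\kappa\ge A_0$, for an absolute constant $A_0$. From now on $A\kappa<A_0$. Since
$n\kappa=\Theta(\theta/\beta)^2$, it follows that
\begin{equation}\label{eq:wsmall}
 w\Theta\le A_0/L^2 .
\end{equation}

\emph{Step 3: the main term.}
Let $Z=X+w_1(V_1+1/2)$. Then $Z\ge X$, so it suffices to prove
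$\Pb(Z\ge s)<\Pb(S\ge s)$. On the line $z=\theta+it$ put
\[
 \chi(t)=\frac{M_S(z)}{M_S(\theta)}e^{-ist},\qquad
 G(z)=\frac1z\Bigl(1-\frac{M_Z(z)}{M_S(z)}\Bigr).
\]
By \eqref{eq:sorted} and Lemma~\ref{lem:one}(i),
\begin{equation}\label{eq:Zdecay}
 |M_Z(z)|=M_Z(\theta)\psi_{w_1}\psi_X\le M_Z(\theta)\frac{4\Theta}{|t|}.
\end{equation}
Laplace inversion is therefore absolutely convergent, and
\begin{equation}\label{eq:inversion}
 \Pb(S\ge s)-\Pb(Z\ge s)=\frac{M_S(\theta)e^{-\theta s}}{2\pi}
 \int_\R\chi(t)G(z)\,dt .
\end{equation}
In the region $\operatorname{Re}z\ge0$, $|\operatorname{Im}z|\le1+\operatorname{Re}z$,
we have $M_Z/M_S=e^{-\Lambda}$, where
\[
 \Lambda(z)=\sum_{i=1}^n\bigl(\ell(z)-\ell(e_iz)\bigr)
 +\sum_{i=2}^n\ell(w_iz)-\frac{w_1z}2 .
\]
By \eqref{eq:thetabeta}, $w_1\theta\le w\theta\le A\kappa/L$. Hence
\eqref{eq:gain} and the bound $\ell(a\theta)\le a\theta\ell'(\theta)$ for
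$0<a\le1$ give $cA\kappa\le\Lambda(\theta)\le CA\kappa$ for large $L$.
In particular $M_Z(\theta)\le M_S(\theta)$ and $G(\theta)\asymp A\kappa/\theta$. Put
\[
 \mathcal M=\frac{\beta A\kappa}\theta=w\Theta\frac\theta\beta\ge Lw\Theta .
\]
Then
\begin{equation}\label{eq:mainterm}
 G(\theta)\int_\R\chi(t)\,dt=2\pi G(\theta)p(s)\ge c\mathcal M .
\end{equation}
We show that the integral in \eqref{eq:inversion} differs from this by at most
$C\mathcal M/L$.

In the region above, $|\ell'(z)|\le C\min\{|z|,1\}$ and
$|\ell''(z)|\le C(1+|z|)^{-2}$. The region is stable under multiplication by
$a\in(0,1]$. For $|t|\le\Theta$ it follows that
\[
 |\Lambda'(z)|\le CA\min\{|z|,1\}+w\le CA\kappa\frac{\theta+|t|}{\theta^2}.
\]
With $u=|t|/\theta$, this gives
\[
 |G(z)-G(\theta)|\le C\frac{A\kappa}\theta(u+u^2)e^{C(u+u^2)} .
\]
Here $u\le|t|/(L\beta)$, and $|\chi(t)|\le e^{-ct^2/\beta^2}$ by
Lemma~\ref{lem:one}(i). For large $L$ we conclude that
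\[
 \int_{|t|\le\Theta}|\chi(t)|\,|G(z)-G(\theta)|\,dt\le C\mathcal M/L .
\]
For $|t|\ge\Theta$ the same lemma gives $|\chi(t)|\le Ce^{-cn}(\Theta/t)^2$. Thus
\[
 G(\theta)\int_{|t|\ge\Theta}|\chi(t)|\,dt\le C\mathcal M\sqrt n\,e^{-cn}
 \le C\mathcal M/L .
\]

\emph{Step 4: the remaining frequencies.}
It remains to prove
\begin{equation}\label{eq:remaining}
 \int_{|t|\ge\Theta}\frac{|M_S(z)-M_Z(z)|}{M_S(\theta)}\,\frac{dt}{|t|}\le Cw\Theta .
\end{equation}
The range $|t|\ge1/w$ contributes at most $Cw\Theta$, by \eqref{eq:Zdecay} and the
bound for $\chi$.

Let $\Theta\le|t|\le1/w$. More than half of the weights are at most $2w$. For
these, Lemma~\ref{lem:one}(ii) gives $\psi_{w_i}\ge1-w^2t^2/2\ge1/2$.
If $|t|\ge16\Theta$, Proposition~\ref{prop:sorted} yields
$\psi_X\le(8\Theta/|t|)^{n/2}$. If $|t|\le16\Theta$, every $\psi_{e_k}$ is at most
$1-c$, while these $\psi_{w_i}$ are at least $1-c/2$ by \eqref{eq:wsmall}. In both
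cases $\psi_X\le Ce^{-cn}(\Theta/t)^2$. We claim that
\begin{equation}\label{eq:schwarz}
 |M_S(z)-M_Z(z)|\le CA|t|\,e^{-cn}(\Theta/t)^2M_S(\theta).
\end{equation}
Put $R=c_0/(A|z|)$. If $R<1$, then $A|t|\ge c_0/2$, and the claim follows from the
separate bounds for $M_S$ and $M_Z$. If $R\ge1$, consider
\[
 Q(\lambda)=e^{\lambda w_1z/2}\sigma(\lambda w_1z)
 \prod_i\frac{\sigma(z-\lambda w_iz)}{\sigma(\lambda w_iz)},\qquad |\lambda|\le R .
\]
We have $Q(0)=M_S(z)$ and $Q(1)=M_Z(z)$. Lemma~\ref{lem:one}(iii) bounds $|Q|$ by
$Ce^{-cn}(\Theta/t)^2M_S(\theta)$, and the Schwarz lemma gives \eqref{eq:schwarz}.
So this range contributes at most $CA\Theta e^{-cn}\le Cw\Theta$. This proves
\eqref{eq:remaining}.

The integral in \eqref{eq:inversion} is now at least $(c-C/L)\mathcal M$, which is
positive for large $L$.
\end{proof}

\section{Large multiplicity}\label{sec:large}

In this section $n\ge3$ is fixed, and constants may depend on $n$. Note that
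$w\le w_n\le nw$, and that $w\to0$ as $\nu\to\infty$.

\subsection{The first-order expansion}

\begin{lemma}\label{lem:expansion}
Uniformly in $y\in\R$,
\[
 \Pb(X+w_1V_1\ge y)=\Pb(S\ge y)-wy\rho(y)+O(w^2).
\]
\end{lemma}

\begin{proof}
Let $\varphi_1$ and $\varphi_Y$ be the characteristic functions of $X+w_1V_1$ and
$Y$. The tails of these variables differ by at most
$\int_0^\infty|\varphi_1-\varphi_Y|\,dt/t$. For $t\le1/w_n$, \eqref{eq:product}
gives $|\varphi_1-\varphi_Y|\le Cw^2t^2|\varphi_Y|$. Since
$|\varphi_Y|\le\min\{1,(4/t)^3\}$, this range contributes $O(w^2)$. The
contribution of $\varphi_Y$ for $t\ge1/w_n$ is also $O(w^2)$.

By \eqref{eq:sorted}, $|\varphi_1(t)|\le(4/t)\min\{1,2/u_1\}^2$. For $\tau\ge1/w_n$,
\eqref{eq:sine} shows that $\{t\in[\tau,2\tau]:u_1\le\lambda\}$ has measure at most
$C\lambda w\tau$. Hence $\int_\tau^{2\tau}|\varphi_1|\,dt/t\le Cw/\tau$. Summing over
dyadic $\tau$ gives $O(w^2)$.

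Finally, regard
\[
 \Pb(Y\ge y)=\frac12-\frac1\pi\int_0^\infty\prod_k\sigma(ie_kt)\frac{\sin ty}t\,dt
\]
as a function of $(e_1,\ldots,e_n)\in[1/2,1]^n$. The second derivatives of the
integrand are $O(\min\{t,t^{1-n}\})$, so those of the function are bounded
uniformly in $y$. The function is symmetric and equals $\Pb(S\ge y/e)$ at
$(e,\ldots,e)$. Its first derivatives at $(1,\ldots,1)$ are therefore all
$y\rho(y)/n$. Taylor's formula completes the proof.
\end{proof}

\subsection{Homogeneous polynomials}

\begin{lemma}\label{lem:homogeneous}
Let $f$ be homogeneous of degree $d\ge3$. Then \eqref{eq:goal} holds for
$1/2\le s<n/2$. Moreover, with $s=n/2-r$ and $\{\cdot\}$ the fractional part,
\begin{equation}\label{eq:fermat}
 \frac{N_f(r)}\mu=F_n(r)-\frac{\rho(s)}d\Bigl(s+\{dr\}-\frac12\Bigr)+O(d^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Here $w_i=w=1/d$, and the spectral numbers lie in $d^{-1}\Z$. Put $Z=X+wV_1$. Then
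$\Pb(X\ge s)=\Pb\bigl(Z\ge s+w\{dr\}-w/2\bigr)$, and Lemma~\ref{lem:expansion} gives
\eqref{eq:fermat}.

For the first assertion we may assume $\Pb(X\ge s)>0$. Put $y=s-w/2\ge w$.
The coefficients of $(1+\tau+\cdots+\tau^{d-2})^n$ increase strictly up to the
middle. Thus $Z$ is a mixture of uniform distributions on intervals $[-l,l]$,
and one of them has $|l-y|\le w/2$. Translating $[-l,l]$ by $a$ cannot increase
its overlap with $[-y,y]$, and decreases it if $|a|>|l-y|$. Now $Y$ is distributed
as $Z+w(V_2+\cdots+V_n)$, and the last term exceeds $w/2$ with positive
probability. By symmetry,
\[
 \Pb(X\ge s)\le\Pb(Z\ge y)<\Pb(Y\ge y)=\Pb\Bigl(S\ge\frac{s-w/2}{1-w}\Bigr).
\]
For $s\ge1/2$ the last threshold is at least $s$.
\end{proof}

\subsection{A gap for the other weights}

\begin{proposition}\label{prop:gap}
Let $f$ range over the weighted homogeneous polynomials that are not
homogeneous. As $\nu\to\infty$, uniformly for $1/2\le s\le n/2-1$,
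\[
 \frac1{w^2}\Bigl[\Pb(S\ge s)-\Pb(X\ge s)-\Bigl(s-\frac12\Bigr)w\rho(s)\Bigr]
 \longrightarrow+\infty .
\]
\end{proposition}

\begin{proof}
Put $D=1/w_1$ and $H(x)=(1-x)\mathbf 1_{(0,1)}(x)$. Then
\[
 \Pb(X+w_1V_1\ge s-w_1/2)-\Pb(X\ge s)=\E H\bigl(D(s-X)\bigr).
\]
By Lemma~\ref{lem:expansion}, the expression in square brackets equals
\[
 \tfrac12(w-w_1)\rho(s)+\E H\bigl(D(s-X)\bigr)+O(w^2).
\]
The first two terms are nonnegative, and $\rho(s)\ge\rho(n/2-1)>0$. If the
proposition fails, there is thus a sequence of pairs $(f,s)$ with $\nu\to\infty$ and
\begin{equation}\label{eq:contra}
 w-w_1=O(w^2),\qquad D\,\E H\bigl(D(s-X)\bigr)\longrightarrow0 .
\end{equation}
The numbers $D-1/w_i$ are then bounded. Pass to a subsequence along which
\[
 D-1/w_i\to\delta_i,\qquad D\to\xi\ \text{ in }\R/2\Z,\qquad s\to s_\infty,
\]
and $Ds$ converges in $\R/\Z$. Note that $\delta_1=0$.

Fix $j\in\Z$ and let $t=2\pi jD+v$. Then
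$w_it/2=\pi j+w_i\bigl(v/2+\pi j\delta_i+o(1)\bigr)$. By \eqref{eq:product}, for all
but finitely many $v$,
\begin{equation}\label{eq:resonance}
 \varphi(2\pi jD+v)\longrightarrow
 \prod_{i=1}^n\frac{\sin(v/2+\pi j\xi)}{v/2+\pi j\delta_i}.
\end{equation}
The limit is bounded, because $|\varphi|\le1$. Taking $j=1$ shows that
$\xi-\delta_i\in\Z$ for every $i$. Hence $\xi$ and the $\delta_i$ are integers, and
the limit is $\pm\prod_i\sinc(v/2+\pi j\delta_i)$, where $\sinc x=\sin x/x$.

Suppose that all $\delta_i$ vanish. Then all $1/w_i$ are eventually within $1/2$ of
the same integer. The ordinary degree of each monomial of $f$ lies between
$1/w_n$ and $1/w_1$, so it equals that integer. This makes $f$ homogeneous.
Therefore some $\delta_i$ is nonzero.

Consider the positive measures $\lambda$ on $\R$ given by
$\lambda(\phi)=D\,\E\phi\bigl(D(s-X)\bigr)$. If $\phi$ is a Schwartz function whose
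Fourier transform $\widehat\phi$ has compact support, then
\[
 \lambda(\phi)=\frac1{2\pi}\int_\R\widehat\phi(t/D)e^{its}\varphi(t)\,dt .
\]
For $|t|=O(D)$, the points of $(2\pi/w_i)\Z$ are at bounded distance from those of
$2\pi D\Z$. Hence \eqref{eq:uv} and \eqref{eq:sine} give
$|\varphi(t)|=O\bigl((1+\dist(t,2\pi D\Z))^{-n}\bigr)$ in this range. By
\eqref{eq:resonance} and dominated convergence,
$\lambda(\phi)\to\sum_j\gamma_j\widehat\phi(2\pi j)$, where
\[
 \gamma_0=\rho(s_\infty)>0,\qquad
 |\gamma_j|\le\frac1{2\pi}\int_\R\prod_i|\sinc(v/2+\pi j\delta_i)|\,dv .
\]
Since $\delta_1=0$ and some $\delta_i\ne0$, we have $\gamma_j\to0$ as $|j|\to\infty$.

Fix a strictly positive $\phi$ of the above kind. Applying the convergence to
the functions $\phi(x)e^{iux}$ and using L\'evy's continuity theorem shows that
the measures $\phi\lambda$ converge weakly. Thus $\lambda$ converges vaguely to the
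positive periodic measure $\lambda_\infty=\sum_j\gamma_je^{-2\pi ijx}$. Its Fourier
coefficients tend to zero and $\gamma_0>0$, so it is not supported on $\Z$. As $H$
is lower semicontinuous and positive on $(0,1)$,
\[
 \liminf\lambda(H)\ge\lambda_\infty(H)>0 .
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yau}]
Equality holds for homogeneous $f$ by the definition of $N_\nu(r)$. Suppose that
$f$ is not homogeneous, and put $s=n/2-r$. Since $r$ is an integer,
\eqref{eq:fermat} gives
\[
 (\nu-1)^nF_n(r)-N_\nu(r)=\Bigl(s-\frac12\Bigr)\rho(s)\nu^{n-1}+O(\nu^{n-2}).
\]
By Lemma~\ref{lem:weights},
\[
 \mu w=\frac1n\sum_ie_i\prod_{j\ne i}\Bigl(\frac1{w_j}-1\Bigr)
 \ge\nu^{n-1}-O(\nu^{n-2}),\qquad w\ge\frac1{n\nu}.
\]
In particular $\mu w^2\ge c\nu^{n-2}$. Multiplying Proposition~\ref{prop:gap} by
$\mu w^2$ shows that $\mu F_n(r)-N_f(r)>(\nu-1)^nF_n(r)-N_\nu(r)$ for large $\nu$.
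\end{proof}

\section{Proof of the main theorem}\label{sec:closure}

For $r<1$ and bounded dimension we use the following estimate.

\begin{theorem}[Yau--Zhang \cite{YauZhang}]\label{thm:YZ}
Let $n\ge3$ and let $a_1,\ldots,a_n>1$ be real. The number of positive integer
vectors $m$ with $\sum m_i/a_i\le1$ is at most $\prod_i(a_i-1)/n!$.
\end{theorem}

For multiplicity two we need one more lemma. It is proved in
Appendix~\ref{app:mass} by finding a box of monomials near the middle of the
spectrum.

\begin{lemma}\label{lem:mass}
A weighted homogeneous isolated singularity in $m\ge1$ variables satisfies
$\Pb(|X|<1/2)\ge(8m)^{-m^2}$.
\end{lemma}

\begin{proof}[Proof of the main theorem]
\emph{Large dimension.}
Take $L$ from Proposition~\ref{prop:tails} and put $n_1=n_L$, as in
Corollary~\ref{cor:central}. These two results prove \eqref{eq:goal} for all
$1/2\le s<n/2$ when $\nu\ge3$ and $n\ge n_1$.

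In general, write $f=g(x_1,\ldots,x_m)+x_{m+1}^2+\cdots+x_n^2$, where $m=0$ or $g$
has multiplicity at least three. The variable $X$ is the same for $f$ and $g$.
It is zero if $m=0$, and otherwise $|X|<m/2$. Hence we need only consider
$1/2\le s<m/2$. Put $S_m=V_1+\cdots+V_m$. Its density is even and unimodal, so
translating it cannot increase its mass on $[-s,s]$. Therefore
$\Pb(S_m\ge s)\le\Pb(S\ge s)$, and this settles the case $m\ge n_1$. If $m<n_1$,
Lemma~\ref{lem:mass} gives
\[
 \Pb(X\ge s)\le\tfrac12\bigl(1-(8n_1)^{-n_1^2}\bigr).
\]
On the other hand, $\Pb(S\ge s)\ge\Pb(S\ge n_1/2)$, which tends to $1/2$ as
$n\to\infty$. Thus \eqref{eq:main} holds for every $f$ once $n$ is at least some
absolute constant $n_2$.

\emph{Large multiplicity.}
Fix $3\le n<n_2$. For $1\le r\le(n-1)/2$ and large $\nu$, inequality
\eqref{eq:main} follows from Lemma~\ref{lem:homogeneous} and
Proposition~\ref{prop:gap}. Let $0<r<1$ and assume $N_f(r)>0$. Then all
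$r/w_i>1$. Each basis monomial $x^a$ with $\alpha(a)\le r$ gives the positive
integer vector $(a_1+1,\ldots,a_n+1)$ in the simplex with intercepts $r/w_i$.
By Theorem~\ref{thm:YZ},
\[
 n!\,N_f(r)\le\prod_i\Bigl(\frac r{w_i}-1\Bigr)
 <r^n\prod_i\Bigl(\frac1{w_i}-1\Bigr)=n!\,\mu F_n(r).
\]
Choose $C_0$ larger than $n_2$ and than the finitely many thresholds for $\nu$.

\emph{Sharpness.}
Let $(n-1)/2<r<n/2$, so that $0<s<1/2$. There are infinitely many $d$ with
$\{dr\}<(1/2-s)/2$. If $r$ is rational, take multiples of its denominator;
otherwise use equidistribution. For all large such $d$, formula
\eqref{eq:fermat} gives $N_f(r)>\mu F_n(r)$.
\end{proof}

\appendix
\section*{Appendices}

\section{Estimates for one factor}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The identity $|\sinh(az/2)|^2=\sinh^2(a\theta/2)+\sin^2(at/2)$ gives
\[
 \psi_a^2=\frac{\theta^2+B^2}{\theta^2+t^2},\qquad
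 B=\frac{2|\sin(at/2)|}{a\,\sigma(a\theta)}=|t|\frac{|\sigma(iat)|}{\sigma(a\theta)} .
\]
Let $1/2\le a\le1$. Then $B\le4$, so $\psi_a\le4\Theta/|t|$. Also
$B^2/t^2\le1-c\min\{1,|z|^2\}$. Hence
$1-\psi_a^2=(t^2-B^2)/|z|^2\ge ct^2/(1+|z|^2)$, which proves (i).

For (ii), $\psi_a\ge\E\cos(tU)$ for a random variable $U$ with $|U|\le a/2$.

For (iii), use $\sigma'(z)=(\cosh(z/2)-\sigma(z))/z$ and
$\sigma(\theta)\ge ce^{\theta/2}/\Theta$. When $|t|\ge\Theta$ and $|\zeta|\le1/2$, they
give $|\sigma'(z+\zeta)|\le C\sigma(\theta)\Theta/|t|$. Thus
\[
 \frac{|\sigma(z+\zeta)|}{\sigma(\theta)}\le\psi_1+Cc_0\frac\Theta{|t|},\qquad
 |\sigma(\zeta')|\ge1-c_0 .
\]
Apply (i) and choose $c_0$ small.
\end{proof}

\section{Low frequencies}\label{app:low}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
For $|t|<2\pi$,
\[
 \log\sigma(it)=-\sum_{k\ge1}\gamma_kt^{2k},\qquad
 \gamma_k=\frac{\zeta(2k)}{k(2\pi)^{2k}},\qquad \gamma_1=\frac1{24}.
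\]
Therefore
\[
 \log\varphi(t)=-\sum_k\gamma_kt^{2k}\sum_i(e_i^{2k}-w_i^{2k}),\qquad
 \log\varphi_q(t)=-n\sum_k\gamma_kt^{2k}(1-2w)^k .
\]
All terms have the same sign, and the terms with $k=1$ agree. Since $w\le1/3$,
both functions are at most $e^{-nt^2/72}$ in this range. For $k\ge2$, both
$\sum_i(e_i^{2k}-w_i^{2k})$ and $n(1-2w)^k$ equal $n-2kA+O(k^2\sum w_i^2)$. By
\eqref{eq:squares}, for $0\le t\le1$,
\[
 |\varphi(t)-\varphi_q(t)|\le Cn\eps\,t^4e^{-nt^2/72}.
\]
This range contributes at most $C\eps/n$.

Next we show that
\begin{equation}\label{eq:abs}
 |\varphi(t)|+|\varphi_q(t)|\le Ce^{-cn}t^{-3}\qquad(1\le t\le T_1).
\end{equation}
For $\varphi_q$ use Lemma~\ref{lem:one}(i). For $\varphi$ and $t\le2\pi$, use the
Gaussian bound above. If $2\pi\le t\le\pi/(4w)$, then \eqref{eq:sine} gives
$|\sin(w_it/2)|/w_i\ge3t/8$ for each weight $w_i\le2w$. These are more than half
of the weights. By \eqref{eq:uv}, $|\varphi(t)|\le(16/(3t))^{n/2}$, and
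$16/(3t)\le8/(3\pi)<1$. This proves \eqref{eq:abs}.

We now gain a factor $(At)^2$. Put $R=c_0/(At)$. If $R<1$, this factor is bounded
below. If $R\ge1$, set $z=it$ and
\[
 Q(\lambda)=\prod_i\frac{\sigma(z-\lambda w_iz)}{\sigma(\lambda w_iz)}
 -\sigma\bigl(z\sqrt{1-2\lambda w}\bigr)^n,\qquad|\lambda|\le R .
\]
Then $Q(0)=Q'(0)=0$ and $Q(1)=\varphi(t)-\varphi_q(t)$. Lemma~\ref{lem:one}(iii)
gives $|Q|\le Ce^{-cn}t^{-3}$ on the disc, so the Schwarz lemma applies. In both cases,
\[
 |\varphi(t)-\varphi_q(t)|\le C(At)^2e^{-cn}t^{-3}\qquad(1\le t\le T_1).
\]
This range contributes at most $Cn^2w^2e^{-cn}\le C\eps/n$.
\end{proof}

\section{Central mass in bounded dimension}\label{app:mass}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Take the basis of standard monomials of the Jacobian algebra for a monomial
order. It is closed under division. Put $\gamma=(8m)^{-m}$ and $P=\prod_iw_i^{-1}$.
Then $2^{-m}P\le\mu\le P$.

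Every basis monomial $x^a$ has $(a_i+1)w_i\le m$ for all $i$. The number of those
with $(a_i+1)w_i\le\gamma$ for some $i$ is therefore at most $\gamma m^mP<\mu/2$.
At least $\mu/2$ basis monomials have $\alpha(a)\ge m/2$. Hence one of them also
satisfies $(a_i+1)w_i>\gamma$ for every $i$. Put $k_i=\lfloor\gamma/w_i\rfloor$.
Then $k_i\le a_i$ and $\sum k_iw_i\le1/4$.

Join $0$ to $a-k$ by a path that increases one exponent by one at each step.
Along it, $\alpha$ starts at a value at most $m/2$, increases by at most $1/2$ at
each step, and ends at a value at least $m/2-1/4$. Let $a'$ be the first point
with $\alpha(a')>m/2-1/2$. Then $\alpha(a')\le m/2$. All monomials $x^{a'+l}$ with
$0\le l_i\le k_i$ divide $x^a$, so they belong to the basis. Their spectral numbers
lie in $(m/2-1/2,\,m/2+1/4]$. There are
$\prod_i(k_i+1)\ge\gamma^mP\ge\gamma^m\mu$ of them.
\end{proof}

\end{document}
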